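\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
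\newcommand{\br}{\bar{\rho}}
\newcommand{\vpi}{\varpi}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\tPi}{\widetilde{\Pi}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Sel}{Sel}

\title[Auxiliary primes in geometric lifts]{The number and the size of the auxiliary primes in geometric lifts of odd Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fakhruddin, Khare and Patrikis construct geometric lifts of odd irreducible mod $p$ Galois representations, valued in a reductive group, that agree modulo $p^t$ with given local lifts. Their lifts ramify at an unspecified finite set of auxiliary primes. We show that $2\log_2t+O(1)$ auxiliary primes suffice. The constant depends only on the root datum, the degree of the coefficient field and the singularities of the local lifting rings, and irreducibility is not needed. Under the generalized Riemann hypothesis the product of the auxiliary primes can be taken to be $p^{O(t)}$, and this order of growth is best possible.
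\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a totally real field and $\cS$ a finite set of primes of $F$ containing those above $p$. Let $E/\Q_p$ be a finite extension, with ring of integers $\cO$ and residue field $k$, and let $G$ be a possibly disconnected reductive group over $\cO$ (see \S\ref{notation}).

\subsection{Auxiliary ramification in the lifting problem}

A continuous homomorphism $\br\colon\Gamma_{F,\cS}\to G(k)$ is \emph{odd} if the fixed space of each complex conjugation on $\mathrm{Lie}(G^{\der})_k$ has dimension equal to the number of positive roots. The Galois-theoretic constructions of geometric lifts of such a $\br$ allow ramification outside $\cS$. We study the following question.

\begin{question}\label{question}
Fix lifts $\rho_v$ of $\br|_{\Gamma_{F_v}}$ for $v\in\cS$. How many auxiliary primes are needed for a geometric lift of $\br$ that agrees with every $\rho_v$ modulo $p^t$, and how large must they be?
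\end{question}

Auxiliary primes were introduced by Ramakrishna \cite{Ram}, who uses one for each dimension of a dual Selmer group. Khare, Larsen and Ramakrishna \cite{KLR} showed how to prescribe local behavior by adding primes in pairs, and Hamblen and Ramakrishna \cite{HR} combined the two techniques. Fakhruddin, Khare and Patrikis \cite[Theorem A]{FKP} proved that the lifts in Question \ref{question} exist for any $G$, when $p$ is large and $\br$ is irreducible. Their method has been extended to many reducible representations \cite{FKP2} and to representations modulo $p^n$ \cite{NP}. Luo \cite{Luo} has recently constructed finitely ramified, not necessarily geometric, lifts of all $\mathrm{GL}_n(k)$-valued representations.

The argument of \cite{FKP} gains one power of the uniformizer at a time. Each step may add primes, in a number governed by a global cohomology group, and the number added at the end is bounded only by the length of a Selmer group. We know of no bound in this literature, as a function of $t$, for the number or the size of the primes. For finite solvable embedding problems with local conditions, Jarden and Ramiharimanana \cite{JR} bound the number of new ramified primes by the composition length of the kernel, which here is linear in $t$. For some classical groups, automorphic methods give lifts on prescribed local components with no auxiliary primes \cite{BLGGT,EGPZ}. They give no congruence to the $\rho_v$, and Proposition \ref{lowersize} shows that such congruences do require auxiliary primes.

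\subsection{Main theorems}

Write $\br^{\mathrm{ad}}$ for the projection of $\br$ to $G/Z(G^0)$, and $\widehat{G^{\der}}(\cO)$ for the kernel of $G^{\der}(\cO)\to G^{\der}(k)$. Fix a lift $\mu\colon\Gamma_{F,\cS}\to (G/G^{\der})(\cO)$ of $\br\bmod G^{\der}$. All lifts will have multiplier $\mu$. Given a local lift $\rho_v$, let $R_v$ be the maximal $\cO$-flat quotient of the framed lifting ring if $v\nmid p$. If $v\mid p$, let $R_v$ be the potentially semistable lifting ring with the inertial and Hodge types of $\rho_v$.

\begin{thmalph}[See \S\ref{proofA}]\label{A}
Let $p$ be odd and very good for $G^{\der}$. Suppose that $\br\colon\Gamma_{F,\cS}\to G(k)$ satisfies the following:
\begin{itemize}
\item $\br$ is odd.
\item The field cut out by $\br^{\mathrm{ad}}$ does not contain $\zeta_p$.
\item For each $v\in\cS$ we are given a lift $\rho_v\colon\Gamma_{F_v}\to G(\cO)$, de Rham with regular Hodge--Tate cocharacters if $v\mid p$, and an irreducible component of $\mathrm{Spec}\,R_v$ through $\rho_v$.
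\end{itemize}
There are finite extensions $E_v/E$ and integers $b_v\geq1$, depending only on the data at $v$, with the following property. Let $b=\max_v b_v$, and let $E'$, with ring of integers $\cO'$, be any finite extension of $E$ containing all the $E_v$. Then for every $t\geq1$ there are a set of primes $\cQ$ with
\[
|\cQ|\leq 2\log_2(bt)+C_G\,[E':\Q_p]
\]
and a geometric lift $\rho\colon\Gamma_{F,\cS\cup\cQ}\to G(\cO')$ of $\br$ such that:
\begin{enumerate}
\item the image of $\rho$ contains $\widehat{G^{\der}}(\cO')$;
\item for $v\in\cS$, the restriction $\rho|_{\Gamma_{F_v}}$ lies on the given component and is congruent modulo $p^t$ to a $\widehat{G^{\der}}(\cO')$-conjugate of $\rho_v$.
\end{enumerate}
The constant $C_G$ depends only on the root datum of $G^0$.
\end{thmalph}

\begin{thmalph}[See \S\ref{size}]\label{B}
Keep the hypotheses and notation of Theorem \ref{A}, and assume the Riemann hypothesis for Dedekind zeta functions (GRH). For every $t\geq1$ there is a geometric lift $\rho\colon\Gamma_{F,\cS\cup\cQ}\to G(\cO')$ satisfying (1) and (2), with
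\[
\prod_{q\in\cQ}\Nm q\leq C_2\,p^{\,C_1(|\cS|+[F:\Q])\,bt}\qquad\text{and}\qquad|\cQ|\leq C_G\log t+C_2 .
\]
Here $C_1$ depends only on the root datum and on $[E':\Q_p]$, and $C_2$ is independent of $t$.
\end{thmalph}

\begin{rmk}$ $
\begin{itemize}
\item Theorem \ref{A} contains \cite[Theorem A]{FKP}, because the hypotheses of that theorem imply our condition on $\zeta_p$ (see the proof of \cite[Corollary A.7]{FKP}). We need no irreducibility, and the condition on $p$ is explicit.
\item If the given component is formally smooth over $\cO$, then $E_v=E$ and $b_v=1$. When this holds for all $v$ and $\cO=\Z_p$, the bound is $2\log_2t+C_G$ for all $F$, $\cS$, $p$ and $\br$.
\item The linear growth in $[E':\Q_p]$ in Theorem \ref{A} is necessary (Proposition \ref{lowerdegree}). So is the linear growth in $|\cS|\,t$ of the exponent in Theorem \ref{B} (Proposition \ref{lowersize}).
\item We have not been able to remove the term $\log_2t$, and we have no lower bound for $|\cQ|$ that grows with $t$. Nor can we prove Theorem \ref{B} unconditionally.
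\end{itemize}
\end{rmk}

\subsection{Strategy of proof}

As in \cite{FKP}, we first construct a lift modulo a high power of the uniformizer $\vpi$, and then apply relative deformation theory.

\subsubsection*{\textbf{Step 1: Doubling the precision with two primes}}
A version of the doubling method of \cite{KLR} solves an embedding problem with two new primes, with any number of local conditions, provided that the kernel is a cyclic Galois module. A single root element generates all but a bounded part of the congruence quotient between the levels $\vpi^n$ and $\vpi^{2n}$. So each pair of primes nearly doubles the precision.

\subsubsection*{\textbf{Step 2: Cutting down the relative Selmer group with two primes}}
A new prime changes the dimension of the mod $\vpi$ Selmer group by a bounded amount, so a few primes cannot make that group vanish. Relative deformation theory only needs a bound on the \emph{exponent} of a Selmer group, and the exponent is controlled by a Bockstein pairing. Multiplying the lift by $1+\vpi^nh$ changes this pairing by a triple cup product with $h$. We prescribe the whole matrix of the change by one \v{C}ebotarev condition in a two-step nilpotent extension. The model for this step is the variation of Cassels--Tate pairings under twisting in the work of Smith \cite{Smi} and Morgan--Smith \cite{MS}. Moving ramification from one prime to another by means of commutators also occurs, for a different purpose, in \cite[\S5]{Luo}.

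\subsubsection*{\textbf{Step 3: Relative deformation theory}}
The boundedly many classes that remain are removed one prime at a time, by a quantitative form of \cite[\S6]{FKP}.

\smallskip
For Theorem \ref{B} we alternate Steps 1 and 3. This keeps the fields to which \v{C}ebotarev's theorem is applied at precision $\vpi^n$ of degree $p^{O(n)}$.

Sections \ref{prelim} and \ref{local} contain the global and local preliminaries. Step 1 is in \S\ref{doubling}, and Steps 2 and 3 are in \S\ref{relative}. We prove Theorem \ref{B} in \S\ref{size} and the lower bounds in \S\ref{examples}. The group theory is collected in Appendix \ref{groups}.

\subsection{Notation and conventions}\label{notation}

As in \cite{FKP}, $G$ is a smooth affine group scheme over $\cO$, with $G^0$ split reductive and $G/G^0$ finite \'etale of order prime to $p$. We write $e$ and $f$ for the ramification index and residue degree of $E/\Q_p$, and $\len$ for length over $\cO$. The symbol $C_0$ denotes an absolute constant, and $C_G$ a constant depending only on the root datum. Both may change from line to line.

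We abbreviate $\Gamma_{F,\cT}$ and $\Gamma_{F_v}$ to $\Gamma_\cT$ and $\Gamma_v$. We write $\kappa$ for the cyclotomic character, $d_F$ for the absolute discriminant, and $\Nm\cT=\prod_{v\in\cT}\Nm v$. Every prime comes with a chosen place of $\overline F$ above it. For $q\nmid p$ we choose an arithmetic Frobenius $\sigma_q\in\Gamma_q$, and an element $\tau_q$ of inertia that generates its maximal pro-$p$ quotient. For $\sigma\in\Gamma_F$ and a finite Galois extension $K/F$, \v{C}ebotarev's theorem gives infinitely many $q$ with $\sigma_q=\sigma$ on $K$.

For a finite $\Z_p$-module $M$ put $M^\vee=\Hom(M,\Q_p/\Z_p)$ and $M^*=M^\vee(1)$, having fixed an isomorphism $\Q_p/\Z_p(1)\cong\mu_{p^\infty}$. For $\cO$-modules we identify $M^\vee$ with $\Hom_\cO(M,E/\cO)$ by a fixed generator of the inverse different. The differential on cochains is $\partial$.

\section{Deformation theory preliminaries}\label{prelim}

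\subsection{Reduction to adjoint groups}

The center of $G^{\der}$ has order prime to $p$. So lifts of $\br$ with multiplier $\mu$ correspond bijectively to lifts of $\br^{\mathrm{ad}}$ \cite[Claim 6.13]{FKP}, and we assume from now on that $G^0$ is adjoint and nontrivial. Let $\fg$ be its Lie algebra, and put $d=\rk_\cO\fg$ and $\fg_n=\fg/\vpi^n$. As $p$ is very good, $\fg_1$ is a product of absolutely simple Lie algebras \cite{Ste}.

A \emph{block} is the sum $\fh$ of a $\Gamma_F$-orbit of simple factors of $\fg$. Let $\nu(\fh)$ be its number of positive roots. An involution fixes a subspace of $\fh_1$ of dimension at least $\nu(\fh)$. Oddness therefore gives $\dim\fh_1^{\Gamma_v}=\nu(\fh)$ for every block and every $v\mid\infty$ (\emph{loc.\ cit.}).

Let $G^{(n)}=\ker(G(\cO)\to G(\cO/\vpi^n))$, and let $\Pi\subset G(\cO)$ be the preimage of $\br(\Gamma_F)$. For $m\leq n$ we identify $\fg_m$ with $G^{(n)}/G^{(n+m)}$, writing $X\mapsto1+\vpi^nX$. Since $[\fg_1,\fg_1]=\fg_1$, the closed commutator subgroup of $G^{(1)}$ is $G^{(2)}$.

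\subsection{Duality}

Let $\cT\supset\cS$ be finite, and let $M$ be a finite $\Z_p[\Gamma_\cT]$-module. With the usual normalization of $\tau_q$, for $q\notin\cT$ we have
\begin{equation}\label{tame}
\inv_q(\phi\cup\psi)=\langle\phi(\tau_q),\psi(\sigma_q)\rangle
\end{equation}
whenever $\phi\in Z^1(\Gamma_q,M)$ and $\psi\in Z^1(\Gamma_q,M^*)$ is unramified (cf.\ \cite[\S1.4]{Rub}).

A system of local conditions $\cL=(L_v)_{v\in\cT}$ consists of subgroups $L_v\subset Z^1(\Gamma_v,M)$ containing the coboundaries. Let $Z_\cL$ be the group of \emph{cocycles} $\Gamma_\cT\to M$ with restrictions in the $L_v$. Let $H^1_{\cL^\perp}\subset H^1(\Gamma_\cT,M^*)$ be the group of classes locally orthogonal to the $L_v$. If $H^0(\Gamma_F,M^*)=0$, the Greenberg--Wiles formula \cite[Theorem 2.19]{DDT} reads
\begin{equation}\label{GW}
|Z_\cL|=|H^1_{\cL^\perp}|\cdot|M|\cdot\prod_{v\in\cT}\frac{|L_v|}{|M|}\cdot\prod_{v\mid\infty}\frac1{|M^{\Gamma_v}|}.
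\end{equation}

Let $\cQ$ be a finite set of primes disjoint from $\cT$. Define $H^i_\cT(\Gamma_{\cT\cup\cQ},M)$ to be the group of tuples of cochains $(x,(x_v)_{v\in\cT})$ with $x\in Z^i(\Gamma_{\cT\cup\cQ},M)$ and $\partial x_v=x|_{\Gamma_v}$, modulo the tuples $(\partial y,(y|_{\Gamma_v}+\partial y_v))$. Define $H^i_\cQ$ in the same way. Poitou--Tate duality, in the form \cite[Theorem 6.3.4]{Nek}, gives a perfect pairing of $H^i_\cT(\Gamma_{\cT\cup\cQ},M)$ with $H^{3-i}_\cQ(\Gamma_{\cT\cup\cQ},M^*)$:
\begin{equation}\label{PT}
\langle(x,x_v),(y,y_q)\rangle=\sum_{v\in\cT}\inv_v(x_v\cup y-\epsilon)+\sum_{q\in\cQ}\inv_q\bigl((-1)^ix\cup y_q-\epsilon\bigr).
\end{equation}
Here $\epsilon\in C^2(\Gamma_{\cT\cup\cQ},\mu_{p^\infty})$ is any cochain with $\partial\epsilon=x\cup y$. A prime at which all the cochains are unramified contributes zero, so the pairing is compatible with inflation.

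\begin{lemma}\label{obstruction}
Let $M$ be an abelian normal $p$-subgroup of a finite group $\tPi$. Let $\rho\colon\Gamma_\cT\to\tPi/M$ be a homomorphism, with lifts $\lambda_v\colon\Gamma_v\to\tPi$ for $v\in\cT$. There is a functional $\omega\in H^1(\Gamma_\cT,M^*)^\vee$, compatible with passage to quotients of $M$, such that:
\begin{enumerate}
\item $\rho$ has a lift $\Gamma_\cT\to\tPi$ whose restrictions lie in the sets $L_v\lambda_v$ if and only if $\omega$ vanishes on $H^1_{\cL^\perp}$;
\item if a prime $q$ with a local lift $\lambda_q$ is added to $\cT$, the new functional restricts on $H^1(\Gamma_\cT,M^*)$ to $\psi\mapsto\omega(\psi)-\langle\lambda_q(\tau_q),\psi(\sigma_q)\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a continuous set-theoretic lift $\tilde\rho$. Put $x(g,g')=\tilde\rho(g)\tilde\rho(g')\tilde\rho(gg')^{-1}$ and $x_v=\tilde\rho\lambda_v^{-1}$. The class $\omega$ of $(x,x_v)$ in $H^2_\cT(\Gamma_\cT,M)=H^1(\Gamma_\cT,M^*)^\vee$ vanishes exactly when some lift is locally $M$-conjugate to the $\lambda_v$. Replacing $\lambda_v$ by $z_v\lambda_v$ subtracts $\inv_v(z_v\cup\psi)$ from $\omega(\psi)$, which gives (1). Part (2) follows from \eqref{PT} if $\lambda_q$ is unramified, and then from \eqref{tame} in general.
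\end{proof}

\subsection{Consequences of the hypothesis on $\zeta_p$}

Choose an element of $\ker\br$ that moves $\zeta_p$, and let $z$ be its prime-to-$p$ component. Then $\kappa(z)-1\in\Z_p^\times$, and every lift of $\br$ is trivial on $z$. We will often use the following remark.
\begin{equation}\label{separate}
\parbox{0.85\textwidth}{If $z$ acts trivially on a finite $\Z_p$-module $A$, and by $\kappa(z)$ on another one $A'$, then a $z$-stable subgroup of $A\times A'$ is the product of its projections.}
\end{equation}

Let $\rho$ be a lift of $\br$ to a finite quotient of $\Pi$, let $M$ be a finite $\Z_p$-module with an action of that quotient, and put $L=F(\rho,\mu_{p^\infty})$. Since $z-1$ is invertible on $M^*$, we have $H^0(\Gamma_F,M^*)=0$. For the same reason each class in $H^1(\Gamma_F,M^*)$ has a unique representative $\psi$ with $\psi(z)=0$. We call it \emph{normalized}, and we always represent such classes in this way.

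\begin{lemma}\label{central}$ $
\begin{enumerate}
\item Restriction $H^1(\Gamma_F,M^*)\to\Hom(\Gamma_L,M^*)$ is injective.
\item Given finitely many modules $M$, every coset $\Gamma_L\sigma_1$ contains an element at which all normalized cocycles with values in the $M^*$ vanish.
\item Suppose that $x$ generates $M$ over $\Z_p[\Gamma_F]$. Let $J\subset\Gamma_L$ be closed and normal in $\Gamma_F$, and let $P$ be a finite group of $\Gamma_F$-equivariant homomorphisms $J\to M^*$. Then the map $J\to P^\vee$, $g\mapsto(\psi\mapsto\langle x,\psi(g)\rangle)$, is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $g=z\sigma_1z^{-1}\sigma_1^{-1}$ lies in $\Gamma_L$, and $\psi(g)=(\kappa(z)-1)\psi(\sigma_1)$ for normalized $\psi$. This proves (1). For (2), take $g^j\sigma_1$ with the integer $j$ close to $(1-\kappa(z))^{-1}$ in $\Z_p$. For (3), if $\langle x,\psi(J)\rangle=0$, then the Galois submodule $\psi(J)$ is orthogonal to $M$, and so $\psi=0$.
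\end{proof}

\begin{lemma}\label{evaluation}
There is an integer $c\leq C_Ge^2$ with the following property. Let $\rho_N\colon\Gamma_F\to\Pi/G^{(N)}$ be a surjective lift of $\br$, let $L=F(\rho_N,\mu_{p^\infty})$, and let $r,m\leq N$. For each block let $\Phi_\fh\subset H^1(\Gamma_F,\fh_r)$ and $\Psi_\fh\subset H^1(\Gamma_F,\fh_m^*)$ be finite $\cO$-submodules. Then the image of the evaluation map
\[
\Gamma_L\to\prod_\fh\Hom_\cO(\Phi_\fh,\fh_r)\times\prod_\fh\Hom_\cO(\Psi_\fh,\fh_m^*)
\]
contains $\vpi^c$ times the target.
\end{lemma}

\begin{proof}
By \eqref{separate} we may treat the two products separately. Let $P\subset\Hom_\cO(\Phi_\fh,\cO/\vpi^r)$ be spanned by the coordinates of the evaluations at elements of $\Gamma_L$. The image is stable under $\Ad(\Pi)$, so by Lemma \ref{algebra}(2) it contains $\vpi^{d^2}P\otimes\fh$. The annihilator of $P$ in $\Phi_\fh$ lies in $H^1(\Gal(L/F),\fh_r)$. By Lemma \ref{lazard} this group is killed by $\vpi^{c'}$ with $c'\leq C_Ge^2$, so $P\supset\vpi^{c'}\Hom_\cO(\Phi_\fh,\cO/\vpi^r)$. The argument for $\Psi_\fh$ is the same, with Lemma \ref{central}(1) in place of Lemma \ref{lazard}.
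\end{proof}

\section{Local deformation theory}\label{local}

\begin{defn}
Let $d_v(\fh)=\rk\fh$ if $v\nmid p$, and $d_v(\fh)=\rk\fh+[F_v:\Q_p]\nu(\fh)$ if $v\mid p$, where $\rk$ is the rank over $\cO$. Put $d_v=\sum_\fh d_v(\fh)$. Let $\Lambda\colon\Gamma_v\to G(\cO[[x_1,\dots,x_{d_v}]])$ be a lift of $\br|_{\Gamma_v}$, with \emph{center} $\lambda=\Lambda(0)$. Let $D\subset Z^1(\Gamma_v,\lambda(\fg))$ be the image of its derivative at $0$, and let $Z$ be the saturation of $D$. We call $\Lambda$ a \emph{chart} if $Z$ contains the coboundaries and is the direct sum, over all blocks, of modules of $\fh$-valued cocycles of rank $d_v(\fh)$. Its \emph{depth} is the least $\delta$ with $\vpi^\delta Z\subset D$.
\end{defn}

The module $Z/\vpi^r$ embeds in $Z^1(\Gamma_v,\fg_r)$ and contains the coboundaries. For $v\notin\cS$, any unramified lift is the center of an \emph{unramified chart} of depth $0$, obtained by varying the image of $\sigma_v$.

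\begin{rmk}\label{moving}
Replace $\Lambda(x)$ by $g\Lambda(x+x_0)g^{-1}$, with $g\in G^{(n)}$ and $x_0\equiv0\pmod{\vpi^n}$. The derivative is unchanged modulo $\vpi^n$. If $x_0=0$, the depth and $Z/\vpi^n$ are unchanged. In general, if $n>\delta$, the depth and $Z/\vpi^{n-\delta}$ are unchanged. To see this, write a basis of $Z$ as $\vpi^{-\delta}$ times values of the derivative.
\end{rmk}

\subsection{The local conditions at auxiliary primes}

For each root $\alpha$ of each simple factor, fix a cocharacter $\chi_\alpha$ of that factor such that $\pm\alpha$ are its only roots orthogonal to $\chi_\alpha$. A \emph{type} is a set of simple factors of $G^0$, together with a split maximal torus and a root $\alpha$ in each. Taking products over these roots, put
\[
u(y)=\prod u_\alpha(y),\qquad s=u(p^2)\prod\chi_\alpha(1+p^2).
\]
The element $s$ lies in $G^{(2)}$ and commutes with $u(y)$. Choose an integer $a_0\geq3$, depending only on the root datum, such that $\beta(\chi_\alpha(1+p^2))\not\equiv1\pmod{p^{a_0}}$ for all roots $\beta\neq\pm\alpha$ in the factor of $\alpha$. Suppose that $\br|_{\Gamma_q}$ is trivial and $\Nm q\equiv1\pmod{p^{a_0}}$. For $y\in\vpi\cO$ define a lift by
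\[
\lambda_{q,y}(\sigma_q)=s\prod\alpha^\vee(\Nm q^{1/2}),\qquad\lambda_{q,y}(\tau_q)=u(y),
\]
where the square root is the one congruent to $1$ modulo $p$.

\begin{lemma}\label{auxchart}
The lift $\lambda_{q,y}$ is the center of a chart of depth $\delta\leq C_Ge$, whose translates by multiples of $\vpi^{\delta+1}$ are again charts. Suppose that the type has a single root $\alpha$, that $y=0$, and that $\Nm q\equiv1\pmod{p^2\vpi^r}$. Then
\[
Z/\vpi^r=\{\phi\in Z^1(\Gamma_q,\fg_r):\ \ell(\phi(\sigma_q))=0,\ \phi(\tau_q)\in\cO X_\alpha\},
\]
where $\ell$ denotes the coefficient of the root vector $X_{-\alpha}$.
\end{lemma}

\begin{proof}
On factors outside the type we use the unramified chart, so we may suppose $G^0$ simple. Write $\lambda=\lambda_{q,y}$ and put
\[
\Lambda(\sigma_q)=g\,t'u_\alpha(x')\lambda(\sigma_q)\,g^{-1},\qquad\Lambda(\tau_q)=g\,u_\alpha(y+y')\,g^{-1},\qquad g=\prod_{\beta\neq\alpha}u_\beta(x_\beta).
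\]
Here $t'$ runs over the formal group of $\ker\alpha$, which is smooth because $p\neq2$. There are $d$ variables. Write $\ft=\ft_\alpha\oplus\cO H_\alpha$ with $\ft_\alpha=\mathrm{Lie}(\ker\alpha)$, and $\mathfrak m=\bigoplus_{\beta\neq\pm\alpha}\fg_\beta$.

The derivatives in $t',x',y'$ span the cocycles with $\phi(\sigma_q)\in\ft_\alpha\oplus\fg_\alpha$ and $\phi(\tau_q)\in\fg_\alpha$. These include the coboundaries of $\ft\oplus\fg_\alpha$. The derivatives in the $x_\beta$ are the coboundaries of a complement. So $D$ contains all coboundaries, and the same argument applies to the translates.

Modulo $\fg_\alpha$ we have
\[
(1-\Ad\lambda(\sigma_q))X_{-\alpha}=\Nm q^{-1}\bigl((\Nm q-1)X_{-\alpha}-p^2H_\alpha\bigr).
\]
The operator $1-\Ad\lambda(\sigma_q)$ preserves $\mathfrak m$ and is triangular on it, with diagonal entries not divisible by $p^{a_0}$. Compose the derivative with the map to $\fg/\fg_{-\alpha}\oplus\fg_\alpha$ given by $\phi(\sigma_q)$ and the $\fg_\alpha$-component of $\phi(\tau_q)$. The determinant of the composite divides $p^{a_0d}$. Hence $Z$ has rank $d$ and $p^{a_0d}Z\subset D$.

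If $y=0$, the same formulas show that $Z$ consists of the cocycles with $\phi(\tau_q)\in\fg_\alpha$ and
\[
\phi(\sigma_q)\in\mathfrak m\oplus\ft_\alpha\oplus\fg_\alpha\oplus\cO\bigl(H_\alpha-p^{-2}(\Nm q-1)X_{-\alpha}\bigr).
\]
This gives the last assertion.
\end{proof}

We now fix $c$ as in Lemma \ref{evaluation}, enlarged so that $c\geq d$ and so that $c$ bounds the depths in Lemma \ref{auxchart}. We still have $c\leq C_Ge^2$.

\subsection{The primes in $\cS$}

By Bellovin--Gee \cite[Theorem 3.3.3, Lemma 3.4.1]{BG}, as applied in \cite[\S4.2]{FKP}, the ring $R_v[1/p]$ is equidimensional of dimension $d_v$ and has a dense open regular locus, and its components are stable under $G^{(1)}$-conjugation. The next lemma is a quantitative form of \cite[Proposition 4.7, Lemma 4.9]{FKP}.

\begin{lemma}\label{Schart}
Let $v\in\cS$. There are a finite extension $E_v/E$ and an integer $b_v\geq1$ such that for every $t\geq1$ there is a chart over the integers of $E_v$ with these properties: it factors through the given component, its center is congruent to $\rho_v$ modulo $p^t$, and $p^{b_vt}Z\subset D$. If the component is formally smooth over $\cO$, one can take $E_v=E$ and $b_v=1$.
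\end{lemma}

\begin{proof}
Write $R_v=\cO[[X_1,\dots,X_j]]/I$. Let $\Delta$ be the Jacobian minor of some $j-d_v$ elements $f_i\in I$ with respect to a subset $X''$ of the variables, and let $X'$ be the other $d_v$ variables.

Suppose first that $\lambda$ is an $\cO$-point with $\Delta_0=\Delta(\lambda)\neq0$. It is then a regular point of $R_v[1/p]$. Move it to the origin and substitute $X'=\Delta_0^2x$ and $X''=\Delta_0w$ in the equations $f_i=0$. Multiply by the adjugate of the Jacobian matrix and divide by $\Delta_0^2$. The equations become $w+(\text{linear in }x)+(\text{higher terms})=0$, with coefficients in $\cO$, so they have a solution $w(x)$ in $\cO[[x]]$. By regularity the $f_i$ generate $I$ in the completed local ring at $\lambda$. We obtain a map $R_v\to\cO[[x]]$, which factors through the unique component containing $\lambda$. Its derivative spans the tangent space at $\lambda$, and projection to the coordinates $X'$ shows that $\Delta_0^2Z\subset D$.

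This tangent space consists of all cocycles if $v\nmid p$, and of the cocycles defining de Rham deformations if $v\mid p$. So it contains the coboundaries and is a direct sum over the blocks. The summand for $\fh$ is the analogous tangent space for the quotient of $G$ with Lie algebra $\fh$, and has dimension at least $d_v(\fh)$. As the total is $d_v$, equality holds. Thus we have a chart.

Now let $\overline R$ be the domain corresponding to the given component. By generic regularity we can choose $\Delta$ nonzero in $\overline R$. If $\overline R$ is formally smooth, choose $\lambda\equiv\rho_v\pmod{p^t}$ on it with $\Delta(\lambda)\neq0$. Coordinates on $\overline R$ centered at $\lambda$ then give a chart of depth $0$.

In general, if $\Delta(\rho_v)\neq0$ we take $\lambda=\rho_v$. Otherwise extend $\Delta$ to a system of parameters of the local ring of $\overline R[1/p]$ at $\rho_v$. Divide $\overline R$ by a minimal prime over the other parameters, and normalize. We get a finite $\overline R$-algebra in which $\Delta\neq0$, and whose generic fiber is a regular curve. Let $E_v$ be the residue field of a point above $\rho_v$. Applying the substitution above to this curve gives a map $\overline R\to\cO_{E_v}[[x]]$ that specializes to $\rho_v$ at $x=0$ and sends $\Delta$ to a nonzero series. For a fixed large $t_0$, the value of this series at $x=p^{t+t_0}$ is nonzero, with valuation $O(t)$. Take $\lambda$ to be this point.
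\end{proof}

These properties of a chart survive extension of scalars. From now until the end of \S\ref{size} we replace $E$ by $E'$. For $v\in\cS$ we fix the charts of Lemma \ref{Schart}, which have depth at most $ebt$.

\section{The doubling method: constructing mod $\vpi^n$ lifts}\label{doubling}

Under GRH we use the following form of \v{C}ebotarev's theorem, due to Lagarias and Odlyzko \cite[Th\'eor\`eme 4]{Ser}. For a Galois extension $K'/K$ of number fields and a conjugation-stable subset of $\Gal(K'/K)$ of density $\theta$, the number of primes of $K$ of norm at most $Y$ with Frobenius in the subset is
\begin{equation}\label{LO}
\theta\,\mathrm{Li}(Y)+O\bigl(Y^{1/2}(\log d_{K'}+[K':\Q]\log Y)\bigr),
\end{equation}
with an absolute constant. If $n=[K':\Q]$, then $\log d_{K'}\leq n\sum_l\log(nl)$, the sum being over the rational primes ramified in $K'$ \cite[\S1]{Ser}.

\subsection{Embedding problems with cyclic kernel}\label{cyclic}

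Let $\tPi$ be the quotient of $\Pi$ by an open normal subgroup contained in $G^{(1)}$. Fix a type, and let $x\neq1$ be the image in $\tPi$ of some $u(y)$ with $y\in\vpi\cO$. Assume that the normal closure $M$ of $x$ is abelian. We write $M$ additively, and fix $a$ with $p^aM=0$. Let $\rho\colon\Gamma_\cT\to\tPi/M$ be a surjective lift of $\br$, and let $\lambda_v$, $\cL$, $\omega$ be as in Lemma \ref{obstruction}.

A \emph{$q$-solution} is a lift $\Gamma_{\cT\cup\{q\}}\to\tPi$ of $\rho$ that lies in $L_v\lambda_v$ at each $v\in\cT$ and sends $\tau_q$ to $x$. Two lifts $\rho_1$ and $\rho_2=h\rho_1$ differ by a cocycle $h$, and their \emph{midpoint} is the lift $(h/2)\rho_1$. A lift is \emph{good at $q$} if its restriction to $\Gamma_q$ is $M$-conjugate to the homomorphism $\sigma_q\mapsto s$, $\tau_q\mapsto x/2$.

Call $\sigma\in\Gamma_F$ \emph{suitable} if $\kappa(\sigma)=1$, $\rho(\sigma)=s\bmod M$, and
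\[
\langle x,\psi(\sigma)\rangle=\omega(\psi)\quad(\psi\in H^1_{\cL^\perp}),\qquad\phi(\sigma)\in(s-1)M\quad(\phi\in Z_\cL).
\]
Let $\sigma$ be suitable. Let $K/F$ be a finite Galois extension, unramified outside $\cT$, through which $\rho$, $\kappa\bmod p^a$, and all the cocycles $\phi$ and $\psi$ above factor. Let $\cC$ be the set of primes $q\notin\cT$ with $\sigma_q=\sigma$ on $K$. Every $q\in\cC$ has a $q$-solution, by Lemma \ref{obstruction} with $L_q$ the group of unramified cocycles.

We have no control over the value of a $q$-solution at $\sigma_q$. Following the idea of \cite{KLR}, we correct it with a second prime. The labels in the next statement let us prepare a partner for each possible behavior of that prime.

\begin{prop}\label{pair}
Let $\cK$ be a finite set of labels, with a map $w\colon\cK\to M$, and put $l=4|\cK||M|^2$. For each label $\iota$ suppose given $l$ primes $q\in\cC$ with $q$-solutions $\rho_q$, all the primes being distinct. Then there is a further prime $q'\in\cC$ with the following property. For every label $\iota$ and every $q'$-solution $\rho'$ with $\rho'(\sigma_{q'})=w(\iota)s$, there is a prime $q$ with label $\iota$ such that the midpoint of $\rho_q$ and $\rho'$ is good at $q$ and at $q'$. Under GRH one can take
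\[
\Nm q'\leq\bigl([K:\Q]\,|M|\,|\cK|\log(d_F\,\Nm\cT\max\Nm q)\bigr)^{C_0}.
\]
\end{prop}

\begin{proof}
Let $q$ have label $\iota$, and write $\rho_q(\sigma_q)=ms$. Add $q$ to $\cT$, with the unramified lift $\sigma_q\mapsto(-m)s$ and with $L_q$ the coboundaries. The new dual Selmer group $H_q$ contains $H^1_{\cL^\perp}$, the quotient $P_q$ has order at most $|M|$, and the new functional $\omega_q$ extends $\omega$. In the coset $\Omega=\Gamma_K\sigma$, let $\Omega_q$ be the set of $g$ such that
\[
\rho_q(g)\text{ is $M$-conjugate to }(-w(\iota))s,\qquad\langle x,\psi(g)\rangle=\omega_q(\psi)\quad(\psi\in H_q).
\]
Suppose that $\sigma_{q'}\in\Omega_q$. By Lemma \ref{obstruction}, some $q'$-solution is $M$-conjugate at $q$ to the chosen unramified lift. Two $q'$-solutions differ by an element of $Z_\cL$, which is a coboundary at $q$ because $\sigma$ is suitable. So every $q'$-solution $\rho'$ has this property. If moreover $\rho'(\sigma_{q'})=w(\iota)s$, the midpoint is good at both primes. It remains to find $q'$ such that, for every label, $\sigma_{q'}$ lies in some $\Omega_q$ with that label.

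Membership in $\Omega_q$ depends only on the point
\[
\bigl(\rho_q(g)s^{-1},\ \psi\mapsto\langle x,\psi(g)\rangle-\omega_q(\psi)\bigr)\in M\times P_q^\vee .
\]
Left multiplication by $\Gamma_K$ translates this point through a homomorphism $\Gamma_K\to M\times P_q^\vee$. Let $J_q$ be the closed normal subgroup of $\Gamma_F$ generated by inertia at $q$. It maps onto $M$ because $x$ generates $M$, and onto $P_q^\vee$ by Lemma \ref{central}(3). By \eqref{separate} it maps onto the product. It does not move the points attached to the other primes. Hence the $\Omega_q$ are independent events for the Haar probability measure on $\Omega$, each of probability at least $|M|^{-2}$.

Let $F'\subset K$ be the fixed field of $\sigma$. The sets $\Omega_q$ are stable under conjugation by $\Gamma_K$, hence by $\Gamma_{F'}$. The kernels of the homomorphisms above are normal in $\Gamma_{F'}$. So any two of the $\Omega_q$ are defined in a Galois extension of $F'$ of degree at most $|M|^4$ over $K$. Choose uniformly at random a prime of $F'$ of norm at most $Y$, of degree one over $F$, not above $\cT$ or the given primes, and with Frobenius $\sigma$ in $K/F'$. For large $Y$, the probability that its Frobenius lies in a given $\Omega_q$, or in the intersection of two of them, is within $1/(3l^2)$ of the Haar measure. Under GRH, \eqref{LO} shows that $Y$ may be taken to be the bound in the statement.

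Fix a label. Let $\xi$ count the events with that label that occur, and let $\bar\xi\geq4|\cK|$ be its mean for Haar measure. The mean of $(\xi-\bar\xi)^2$ over our primes is at most $\bar\xi+1$. So $\xi=0$ with probability at most $2/\bar\xi\leq1/(2|\cK|)$. Some prime therefore has $\xi>0$ for all labels. We take $q'$ to be the prime of $F$ below it, with any place of $\overline F$ above it.
\end{proof}

\begin{cor}\label{twoprimes}
There are primes $q,q'\notin\cT$, with norms congruent to $1$ modulo $p^a$, and a surjective lift $\Gamma_{\cT\cup\{q,q'\}}\to\tPi$ of $\rho$ that lies in $L_v\lambda_v$ at each $v\in\cT$ and is good at $q$ and $q'$. Under GRH both norms can be taken to be at most $B^{C_0}$, where
\[
B=[F:\Q]\,p^a\,|\tPi|\,\bigl(|M|\,|Z_\cL|\,|H^1_{\cL^\perp}|\bigr)^{\dim_{\Fp}M/pM}\log(d_F\,\Nm\cT).
\]
\end{cor}

\begin{proof}
As $s\in G^{(2)}$, there is a product of commutators $\sigma_1\in\Gamma_F$ with $\rho(\sigma_1)=s\bmod M$. Choose $q_0$ with $\sigma_{q_0}=\sigma_1$ on the field cut out by $\rho$ and $Z_\cL$. Add it to $\cT$, with an unramified lift and with $L_{q_0}$ the coboundaries. Now $\phi(\sigma_1)\in(s-1)M$ for all $\phi\in Z_\cL$, and $|H^1_{\cL^\perp}|$ has grown by a factor of at most $|M|$.

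By Lemma \ref{central}(1), (3) and \eqref{separate}, the image of $\Gamma_{F(\rho,\mu_{p^\infty})}$ in $\Hom(Z_\cL,M)\times(H^1_{\cL^\perp})^\vee$ contains the second factor. So some translate $\sigma=g\sigma_1$ is suitable. Apply Proposition \ref{pair} with $\cK=M$ and $w$ the identity. The midpoint is unramified at $q_0$, and it is surjective because $x/2$ generates $M$.

The smallest choice of $K$ has degree at most $B$ over $\Q$. Under GRH, \eqref{LO} gives $q_0$ and the $4|M|^4$ labeled primes with norms at most $B^{C_0}$. The bound for $q'$ follows.
\end{proof}

\subsection{Constructing the mod $\vpi^n$ lift}

\begin{defn}
An \emph{approximation of level $n$} consists of a finite set $\cT\supset\cS$, a surjective lift $\rho_n\colon\Gamma_\cT\to\Pi/G^{(n)}$ of $\br$, and a chart $\Lambda_v$ at each $v\in\cT$ whose center $\lambda_v$ reduces to $\rho_n|_{\Gamma_v}$. Up to $G^{(1)}$-conjugation, $\Lambda_v$ must be the fixed chart if $v\in\cS$. Otherwise it must be an unramified chart, or one of the charts in Lemma \ref{auxchart}. We write $D_v$ and $Z_v$ for the modules attached to $\Lambda_v$.
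\end{defn}

We always apply Corollary \ref{twoprimes} with $a=N+a_0$, where $N$ is the level being constructed. A lift that is good at $q$ is then, at $q$, the reduction of a conjugate of $\lambda_{q,y/2}$. So the new primes come with charts.

\begin{prop}\label{approx}$ $
\begin{enumerate}
\item Given an approximation of level $n>2d$, there is one of level $2(n-d)$ with two more primes. It agrees with the given one modulo $\vpi^{n-d}$, and its charts at the old primes are $G^{(n-d)}$-conjugates of the old charts.
\item For $n\geq2$ there is an approximation of level $n$ with $|\cT\setminus\cS|\leq4d^2f+2\lceil\log_2n\rceil$, such that the inertia groups above $\cT\setminus\cS$ generate $G^{(1)}/G^{(2)}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take a type containing all simple factors, $\tPi=\Pi/G^{(2(n-d))}$ and $x=u(\vpi^{n-d})$. Then $M$ is contained in $\fg_{n-d}$, so it is abelian. By Lemma \ref{algebra}(1) it contains $\vpi^d\fg_{n-d}$, which is the image of $G^{(n)}$. Apply Corollary \ref{twoprimes} to $\rho_n\bmod M$, with each $L_v$ the coboundaries.

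(2) The coroots span the Lie algebra of a maximal torus, since $p$ is very good. So $\fg_1$ is spanned by the vectors $X_\alpha$ and $\Ad(u_{-\alpha}(1))X_\alpha$, which are root vectors for split maximal tori. Hence $G^{(j)}/G^{(j+1)}$ has a filtration by $\Pi$-submodules, with at most $df$ steps, in which each graded piece is generated by one root element. Apply Corollary \ref{twoprimes} to the graded pieces in turn, starting at the top, for $j=1,\dots,2d$. This gives level $2d+1$ with at most $4d^2f$ primes, and their inertia groups generate $G^{(1)}/G^{(2)}$. After $i$ applications of (1) the level is $2d+2^i$, and the reduction modulo $\vpi^2$ has not changed.
\end{proof}

\section{Relative deformation theory}\label{relative}

\subsection{Selmer groups}

Fix an approximation of level $N$. For $r\leq N$, let $\Sel_r=Z_\cL$ and $\Sel_r^*=H^1_{\cL^\perp}$ for the module $\fg_r$ and the local conditions $Z_v/\vpi^r$. Both are direct sums over the blocks. Adding or deleting a prime with an unramified chart changes neither.

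\begin{lemma}\label{structure}
For $j\leq r$ we have $\Sel_r[\vpi^j]=\Sel_j$ and $\Sel_r^*[\vpi^j]=\Sel_j^*$. For each block there is an isomorphism of $\cO$-modules $\Sel_r(\fh)\cong\Sel_r^*(\fh)\oplus\fh_r$.
\end{lemma}

\begin{proof}
The first equality holds because the $Z_v$ are saturated, and the second because $H^0(\Gamma_F,\fg_i^*)=0$ for all $i$. By oddness and the definition of $d_v(\fh)$, formula \eqref{GW} gives $|\Sel_j(\fh)|=|\Sel_j^*(\fh)|\,|\fh_j|$ for all $j\leq r$. A finite $\cO$-module is determined by the orders of its $\vpi^j$-torsion submodules.
\end{proof}

In particular, if $\vpi^{r-1}\Sel_r^*=0$, then $\Sel_{r'}^*=\Sel_r^*$ for $r\leq r'\leq N$. The next lemma is the relative lifting argument of \cite[Claim 6.14]{FKP}.

\begin{lemma}\label{newton}
Suppose that all the charts have depth at most $\delta$, that $\delta<r\leq N/2$, and that $\vpi^{r-\delta-1}\Sel_r^*=0$. Then there is a lift $\rho\colon\Gamma_\cT\to G(\cO)$, congruent to $\rho_N$ modulo $\vpi^{N-r}$, such that each $\rho|_{\Gamma_v}$ is $G^{(1)}$-conjugate to some $\Lambda_v(x_v)$ with $x_v\equiv0\pmod{\vpi^{N-r}}$.
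\end{lemma}

\begin{proof}
Put $n=N+1-r$. Consider the problem of lifting $\rho_N\bmod\vpi^n$ to level $N+1$. Its kernel is $\fg_r$. Let $L_v$ be generated by $D_v$ and the coboundaries. If $\psi\in H^1_{\cL^\perp}$, then $\vpi^\delta\psi\in\Sel_r^*$. So $\vpi^{r-1}\psi=0$, and $\psi$ comes from $H^1(\Gamma_\cT,\fg_{r-1}^*)$. On that group $\omega$ is the obstruction to lifting to level $N$, which is zero.

Lemma \ref{obstruction} now gives $\rho_{N+1}$, locally of the form $g_v\Lambda_v(\vpi^nx_v)g_v^{-1}$ with $g_v\in G^{(n)}$. Translate and conjugate the $\Lambda_v$ accordingly. Since $n\geq r$, the module $\fg_r$ and the groups $L_v$ do not change. We can therefore repeat the step, and the process converges.
\end{proof}

The following is a quantitative form of \cite[Theorem 6.9]{FKP}; compare also \cite[\S10]{Luo}.

\begin{lemma}\label{kill}
Suppose that $2c<r\leq N$ and $\vpi^{r-1}\Sel_r^*\neq0$. One can add a prime $q$ to $\cT$, without changing $\rho_N$, so that for every $j$ with $0\leq j<r-2c$ the length of $\vpi^j\Sel_r$ drops by at least $r-j-2c$. Under GRH one can take
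\[
\Nm q\leq\bigl([F:\Q]\,|\br(\Gamma_F)|\,p^{N+a_0}|\fg_N|\log(d_F\,\Nm\cT)\bigr)^{C_0}.
\]
\end{lemma}

\begin{proof}
Choose a block $\fh$ and $\psi\in\Sel_r^*(\fh)$ with $\vpi^{r-1}\psi\neq0$. By Lemma \ref{structure}, $\dim_k\vpi^{r-1}\Sel_r(\fh)>\rk\fh$. So there is $\phi\in\Sel_r(\fh)$ such that $\vpi^{r-1}\phi$ is not a coboundary.

Take a type with one root $\alpha$, belonging to $\fh$, and choose $\sigma$ with $\rho_N(\sigma)=s$ and $\kappa(\sigma)=1$. By Lemma \ref{evaluation} we can multiply $\sigma$ by an element of $\Gamma_L$ so that $\ell(\phi(\sigma))$ and $\langle X_\alpha,\psi(\sigma)\rangle$ both generate modules of length at least $r-c$. Choose $q$ with $\sigma_q=\sigma$ on the field cut out by $\rho_N$, $\kappa\bmod p^{N+a_0}$, $\phi$ and $\psi$. Give it the chart with center $\lambda_{q,0}$. The bound on $\Nm q$ follows from \eqref{LO}.

Let $\Sel^+\supset\Sel_r$ be the group of cocycles on $\Gamma_{\cT\cup\{q\}}$ that satisfy the old conditions at $\cT$ and send $\tau_q$ into $\cO X_\alpha$. By \eqref{tame}, its dual group is the kernel of $\psi'\mapsto\langle X_\alpha,\psi'(\sigma_q)\rangle$ on $\Sel_r^*$. So \eqref{GW} gives $\len(\Sel^+/\Sel_r)\leq c$. By Lemma \ref{auxchart} the new Selmer group $\Sel'_r$ is the kernel of $\phi'\mapsto\ell(\phi'(\sigma_q))$ on $\Sel^+$, and the image of this map has length at least $r-c$. Hence
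\[
\len(\vpi^j\Sel_r')\leq\len(\vpi^j\Sel^+)-(r-c-j)\leq\len(\vpi^j\Sel_r)-(r-j-2c).\qedhere
\]
\end{proof}

\subsection{Cutting down the relative Selmer group with two primes}

Let $n+m\leq N$ and $\phi\in\Sel_n$. Lift $\phi$ to a cochain $\tilde\phi$ with values in $\fg_{n+m}$, and lift each $\phi|_{\Gamma_v}$ to $z_v\in Z_v$. Write $\partial\tilde\phi=\vpi^nx$ and $\tilde\phi|_{\Gamma_v}-z_v=\vpi^nx_v$. The \emph{Bockstein pairing} is
\[
\beta\colon\Sel_n\times\Sel_m^*\to E/\cO,\qquad\beta(\phi,\psi)=\langle(x,x_v),\psi\rangle .
\]
It does not depend on the choices. By the argument of Lemma \ref{obstruction}(1), its left kernel is the image of $\Sel_{n+m}$.

For the rest of this subsection let $n\geq10c$, $m=2c+1$ and $N=2n$. For each block define $k$-vector spaces
\[
V_\fh=\Sel_n(\fh)/\{\phi:\vpi^{n-1}\phi\text{ is a coboundary}\},\qquad W_\fh=\Sel_m^*(\fh)/\Sel_{m-1}^*(\fh).
\]
Call an $\cO$-bilinear form $\Sel_n\times\Sel_m^*\to E/\cO$ \emph{admissible} if distinct blocks are orthogonal and $\Sel_n[\vpi]$ lies in its left kernel. Call it \emph{elementary} if it is a direct sum of forms on the spaces $V_\fh\times W_\fh$.

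\begin{lemma}\label{linear}
For every admissible form $\theta$ there is an elementary form $\theta'$ such that the left kernel $P$ of $\beta+\theta+\theta'$ satisfies $\dim_k\vpi^{n-1}P\leq2d$.
\end{lemma}

\begin{proof}
We work in one block and omit it from the notation. Let $A\subset\Sel_n$ be the orthogonal of $\Sel_{m-1}^*$ under $\beta+\theta$. For any elementary $\theta'$ we have $P\subset A$. On $\Sel_n[\vpi]\times\Sel_{m-1}^*$, the form $\beta+\theta$ is the Bockstein pairing for the pair $(1,m-1)$. So $A[\vpi]$ is the image of $\Sel_m$ in $\Sel_1$, and Lemma \ref{structure} gives
\[
\dim A/\vpi A=\dim A[\vpi]=\dim W+\rk\fh .
\]
The form $\beta+\theta$ induces a linear map $\varphi\colon A/\vpi A\to W^\vee$. Let $A_0$ and $\bar A$ be the kernel and the image of $A/\vpi A\to V$. By choosing $\theta'$ we can change the induced map $\bar A\to W^\vee/\varphi(A_0)$ into any linear map. The target has dimension at least $\dim W-\dim A_0=\dim\bar A-\rk\fh$, so we can make the kernel of dimension at most $\rk\fh$. This kernel contains the image of $P$ in $V$.

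Finally, the natural map $\vpi^{n-1}\Sel_n\cong\Sel_n/\Sel_n[\vpi^{n-1}]\to V$ has as kernel a space of coboundaries, of dimension at most $\rk\fh$. So $\dim\vpi^{n-1}P\leq2\rk\fh$. Now sum over the blocks.
\end{proof}

\begin{prop}\label{cut}
Given an approximation of level $2n$, there is one of the same level with two more primes, congruent to it modulo $\vpi^n$, for which $\dim_k\vpi^{n+m-1}\Sel_{n+m}\leq4d$.
\end{prop}

\begin{proof}
Take a type containing all simple factors, and let $X=\sum X_\alpha$. We work in the setting of \S\ref{cyclic} with $\tPi=\Pi/G^{(2n)}$ and $x=u(\vpi^n)$, so that $M=\Z_p[\Pi]X\subset\fg_n$. We take $\rho=\rho_{2n}\bmod M$, and the $L_v$ are the coboundaries. Then $\omega=0$.

Let $L=F(\rho_{2n},\mu_{p^\infty})$. By Lemma \ref{central}(2) there is $\sigma$ with $\rho_{2n}(\sigma)=s$ and $\kappa(\sigma)=1$ at which all normalized cocycles with values in $M^*$ or $\fg_m^*$ vanish. As in Corollary \ref{twoprimes}, add to $\cT$ a prime $q_0$ with $\sigma_{q_0}=\sigma$ on the field cut out by $\rho_{2n}$ and $Z_\cL$, and give it an unramified chart. Now $\sigma$ is suitable. Let $K$ be the field cut out by $\rho_{2n}$, $\kappa\bmod p^a$, and the cocycles in $Z_\cL$, $H^1_{\cL^\perp}$ and $\Sel_m^*$. Then $KL/L$ is abelian, and every $\psi\in\Sel_m^*$ vanishes on $\Gamma_q$ for every $q\in\cC$.

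The rule $(Y,\xi)\mapsto\langle[\,\cdot\,,Y],\xi\rangle$ is an equivariant pairing $\fg_n\times\fg_m^*\to M^*$. For $\phi\in\Sel_n$ and $\psi\in\Sel_m^*$ it gives a cocycle $\phi\cup\psi\in Z^2(\Gamma_\cT,M^*)$, which vanishes on $\Gamma_q\times\Gamma_q$ for $q\in\cC$. Let $\cQ\subset\cC$ be finite, and let $\mathbf h=(h,(a_v))$ represent a class in $H^1_\cT(\Gamma_{\cT\cup\cQ},M)$. Put
\[
\theta_{\mathbf h}(\phi,\psi)=\langle\mathbf h,(\phi\cup\psi,0)\rangle .
\]
This form is $\cO$-balanced, so we may view it as an $\cO$-bilinear form with values in $E/\cO$. It is admissible, because $n>m$. It is additive in $\mathbf h$, and it does not change when $\cQ$ is enlarged.

\smallskip
\emph{Step 1: moving the ramification.} Fix $q_1\in\cC$, and let $\theta'$ be an elementary form. We claim that for infinitely many $q\in\cC$ there is an $\mathbf h$, for the set $\cQ=\{q_1,q\}$, with
\[
h(\tau_{q_1})=-X,\qquad h(\tau_q)=X,\qquad\theta_{\mathbf h}=\theta'.
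\]
Let $\mathcal Y$ be the finite group of cocycles generated by the $\phi\cup\psi$. For finitely many pairs $g_i,g_i'\in\Gamma_L$, put
\[
\gamma=\prod_ig_ig_i'g_i^{-1}g_i'^{-1},\qquad\Theta(y)=\sum_i\langle X,y(g_i',g_i)-y(g_i,g_i')\rangle\quad(y\in\mathcal Y).
\]
We first choose the pairs so that $\Theta(\phi\cup\psi)=\theta'(\phi,\psi)$. It is enough to realize a product of linear forms on $V_\fh$ and $W_\fh$ by one pair. Lift these forms to maps $l_1\colon\Sel_n(\fh)\to\cO/\vpi^n$, vanishing on coboundaries, and $l_2\colon\Sel_m^*(\fh)\to\cO/\vpi^m$. Extend them by zero on the other blocks. Choose $Y\in\fh$ and $\xi\in\fh_m^*$ with $\langle[X,Y],\xi\rangle=\vpi^{-m}$. Lemma \ref{evaluation} gives $g,g'\in\Gamma_L$ with
\[
\phi(g')=\vpi^cl_1(\phi)Y,\qquad\phi(g)=0,\qquad\psi(g)=\vpi^cl_2(\psi)\xi
\]
for all $\phi$ and $\psi$. This pair contributes $\vpi^{-1}l_1(\phi)l_2(\psi)$, as required.

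The cochains $\eta\in C^1(\Gamma_\cT,M^*)$ with $\partial\eta\in\mathcal Y$ form a finite group. Choose $q$ with $\sigma_q=\gamma\sigma_{q_1}$ on a finite Galois extension that contains $K$ and through which all these $\eta$ factor. Then $q\in\cC$, because $\gamma$ is trivial on $K$. Let $\partial\eta=y\in\mathcal Y$, so that $\eta(gg')=\eta(g)+g\eta(g')-y(g,g')$. The cocycle $y$ vanishes when its first argument is in $[\Gamma_L,\Gamma_L]$. Comparing $\eta(g_ig_i')$ with $\eta(g_i'g_i)$ therefore gives
\begin{equation}\label{governing}
\langle X,\eta(\sigma_q)-\eta(\sigma_{q_1})\rangle=\langle X,\eta(\gamma)\rangle=\Theta(y).
\end{equation}

Consider the classes in $H^2_\cQ(\Gamma_{\cT\cup\cQ},M^*)$ of triples $(y,\psi_1,\psi_2)$, where $y\in\mathcal Y$ and $\psi_1,\psi_2$ are unramified $1$-cocycles at $q_1$ and $q$. We claim that
\[
(y,\psi_1,\psi_2)\mapsto\Theta(y)+\langle X,\psi_1(\sigma_{q_1})-\psi_2(\sigma_q)\rangle
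\]
is well defined on classes. Suppose that the triple is the coboundary of a cochain $\eta$ on $\Gamma_{\cT\cup\cQ}$. Then $\eta$ vanishes on inertia at $q_1$ and $q$. On $J=\ker(\Gamma_{\cT\cup\cQ}\to\Gamma_\cT)$ it is an equivariant homomorphism, since $y$ vanishes when either argument is in $J$. So $\eta|_J=0$, and $\eta$ is inflated from $\Gamma_\cT$. Values of local coboundaries at Frobenius pair trivially with $X$, so \eqref{governing} shows that the triple maps to zero.

Extend this functional to all of $H^2_\cQ(\Gamma_{\cT\cup\cQ},M^*)$. By duality it is the pairing with some $\mathbf h$. Taking $y=0$ and using \eqref{PT} and \eqref{tame} gives the values of $h$ on inertia. Taking $\psi_1=\psi_2=0$ gives $\theta_{\mathbf h}=\theta'$.

\smallskip
\emph{Step 2: choosing the two primes.} The $q$-solutions are the lifts $(1+\vpi^nh)\rho_{2n}$, where $\mathbf h$ is as above with $\cQ=\{q\}$ and $h(\tau_q)=X$. Fix such an $\mathbf h_1$ for $q_1$. Adding to it the classes of Step 1 gives, for every elementary $\theta'$, infinitely many $q\in\cC$ with $q$-solutions $\mathbf h_q$ such that $\theta_{\mathbf h_q}=\theta_{\mathbf h_1}+\theta'$.

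Take as labels the pairs $(w,\theta)$ with $w\in M$ and $\theta$ admissible. By Lemma \ref{linear} we can attach to each label as many such $q$ as we need, with the property that the left kernel $P$ of $\beta+\frac12(\theta+\theta_{\mathbf h_q})$ satisfies $\dim\vpi^{n-1}P\leq2d$. Let $q'$ be given by Proposition \ref{pair}. Choose a $q'$-solution $\mathbf h'$, with value $ws$ at $\sigma_{q'}$, and let $q$ be its partner with label $(w,\theta_{\mathbf h'})$. Put
\[
\mathbf h=(h,(a_v))=\tfrac12(\mathbf h_q+\mathbf h'),\qquad\rho'_{2n}=(1+\vpi^nh)\rho_{2n}.
\]
This lift is surjective, and it is good at $q$ and $q'$. For $v\in\cT$ conjugate $\Lambda_v$ by a lift of $1-\vpi^na_v$. We obtain a new approximation. The left kernel $P$ of $\beta+\theta_{\mathbf h}$ satisfies $\dim\vpi^{n-1}P\leq2d$.

\smallskip
\emph{Step 3: the new Selmer group.} Let $\phi'$ be an element of the new group $\Sel'_{n+m}$ that vanishes at $\tau_q$ and $\tau_{q'}$. Its reduction $\phi$ modulo $\vpi^n$ lies in the old $\Sel_n$. Form $(x,x_v)$ from $\phi$ as in the definition of $\beta$. Then do the same for $\rho'_{2n}$, using the same cochain $\tilde\phi$ and the conjugates $z_v-\vpi^n[a_v,z_v]$ of the $z_v$. The result is
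\[
(x',x_v')=(x+[h\cup\phi],\ x_v+[a_v,\phi]),
\]
which defines a class in $H^2_\cT(\Gamma_{\cT\cup\{q,q'\}},\fg_m)$. By \eqref{PT} and associativity of the cup product, its pairing with $(\psi,0)$, for $\psi\in\Sel_m^*$, is $\beta(\phi,\psi)+\theta_{\mathbf h}(\phi,\psi)$. On the other hand, $\phi$ lifts to $\phi'$. So the class has a representative $(0,(z'_v))$ with $z'_v\in Z_v/\vpi^m$, and the pairing is zero. Hence $\phi\in P$.

The elements $\phi'$ considered form a submodule of $\Sel'_{n+m}$, and the quotient embeds in $\fg_{n+m}^2$. Therefore $\dim\vpi^{n+m-1}\Sel'_{n+m}\leq\dim\vpi^{n-1}P+2d\leq4d$. Finally we delete $q_0$, whose chart is unramified.
\end{proof}

\subsection{Main theorem}\label{proofA}

\begin{proof}[Proof of Theorem \ref{A}]
Put $n=\max(ebt,10c)$ and $n_1=n+2c+1$. All charts have depth at most $n$. Take the approximation of level $2n$ from Proposition \ref{approx}(2), and apply Proposition \ref{cut}. Now $\dim\vpi^{n_1-1}\Sel_{n_1}\leq4d$.

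Apply Proposition \ref{approx}(1) three times. This adds six primes and gives the level $N=16n-14d\geq6n_1$. Since $n_1\leq2n-d$, neither the representation nor the old local conditions change modulo $\vpi^{n_1}$. The cocycles in the new $\Sel_{n_1}$ that are unramified at the six primes lie in the old $\Sel_{n_1}$, so now $\dim\vpi^{n_1-1}\Sel_{n_1}\leq10d$. By Lemma \ref{structure}, $\Sel_{2n_1}$ has at most $10d$ cyclic summands of length at least $n_1$. Thus
\[
\len(\vpi^{n_1}\Sel_{2n_1})\leq10d\,n_1 .
\]
Each application of Lemma \ref{kill}, with $r=2n_1$ and $j=n_1$, lowers this length by at least $n_1/2$. After at most $20d$ applications we have $\vpi^{2n_1-1}\Sel^*_{2n_1}=0$, and hence $\vpi^{2n_1-1}\Sel^*_{3n_1}=0$.

Lemma \ref{newton}, with $\delta=n_1$ and $r=3n_1$, now gives a lift $\rho$. It satisfies (2) by Lemma \ref{Schart}, because $N-r\geq et$. In particular it is de Rham above $p$. The inertia groups at the auxiliary primes generate $G^{(1)}$ modulo its closed commutator subgroup $G^{(2)}$, so they generate the pro-$p$ group $G^{(1)}$ topologically. The original $\br$ and $\mu$ are trivial on these inertia groups, so (1) holds for the original group as well.

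The number of auxiliary primes is at most
\[
4d^2f+2\lceil\log_2(2n)\rceil+8+20d .
\]
Since $n\leq C_Ge^2bt$, this is at most $2\log_2(bt)+C_G\,ef$.
\end{proof}

\section{The size of the auxiliary primes}\label{size}

\begin{proof}[Proof of Theorem \ref{B}]
In this proof $C_1$ and $C_2$ denote varying constants of the kinds in the statement. We may assume $et\geq10c$. Put $n_0=10c$, $n_{i+1}=2(n_i-d)$ and $r_i=n_i-2c$, so that $n_{i+1}\geq\frac95n_i$. Let $N$ be the first $n_i$ with $n_i\geq4ebt$. Then $N\leq8ebt$.

Start with the approximation of level $n_0$ from Proposition \ref{approx}(2). The centers of the charts at $\cS$ are congruent to the $\rho_v$ modulo $\vpi^{n_0}$, so its representation and its primes can be chosen independently of $t$. Stage $i$ begins with an approximation of level $n_i$. Let $\ell_i$ be the length of $\Sel_{n_i}^*$ at that moment. Then $\ell_0\leq C_2$. If $n_i<N$, the stage consists of two operations.

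\smallskip
(a) Apply Lemma \ref{kill} with $r=r_i$ and $j=0$ until $\vpi^{r_i-1}\Sel_{r_i}^*=0$. This takes at most $2\ell_i/n_i$ primes. Afterwards $\Sel_{n_i}^*=\Sel_{r_i}^*$ has length at most $\ell_i$.

\smallskip
(b) Pass to level $n_{i+1}$ as in Proposition \ref{approx}(1), with one change. For $v\in\cT\setminus\cS$, let $L_v$ be generated by the coboundaries and by $\vpi^dD_v$. This makes sense because $M\supset\vpi^d\fg_{n_i-d}$. An element of $L_v\lambda_v$ is the reduction of a $G^{(n_i-d)}$-conjugate of some $\Lambda_v(\vpi^{n_i}x)$, so we again get an approximation. By Remark \ref{moving}, the representation and the old local conditions are unchanged modulo $\vpi^{r_i}$.

\smallskip
We first bound $\ell_i$. After (b), the cocycles in $\Sel_{r_i}$ that are unramified at the two new primes lie in the old $\Sel_{r_i}$, and the quotient embeds in $\fg_{r_i}^2$. By Lemma \ref{structure}, the new $\Sel_{r_i}^*$ has length at most $\ell_i+2dr_i$ and has at most $2d$ summands of length $r_i$. Only these summands can grow at higher levels. So $\ell_{i+1}\leq\ell_i+2dn_{i+1}$, and
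\[
\ell_i\leq\ell_0+5d\,n_i .
\]

When $n_i=N$, we perform (a) with $r=\lfloor N/4\rfloor$ in place of $r_i$. This takes at most $6\ell_i/N$ primes. All depths are at most $r$, so Lemma \ref{newton} applies with the pair $(r,2r)$ in the role of $(\delta,r)$. It gives a lift satisfying (1) and (2), as in \S\ref{proofA}. Stage $i$ uses at most $C_G+C_2/n_i$ primes, so $|\cQ|\leq C_G\log t+C_2$.

It remains to bound the norms. In (b) we have $Z_\cL\subset\Sel_{n_i-d}$, so $|Z_\cL|\leq|k|^{\ell_i+dn_i}$. For $v\in\cT\setminus\cS$ the group $L_v$ contains $\vpi^{d+c}Z_v$, so $|M|/|L_v|\leq|k|^{d(d+c)}$. Formula \eqref{GW} gives
\[
|H^1_{\cL^\perp}|\leq|Z_\cL|\cdot|M|^{|\cS|+[F:\Q]}\cdot|k|^{d(d+c)|\cT\setminus\cS|}.
\]
Moreover $|\cT\setminus\cS|\leq C_2(i+1)$ during stage $i$, and $\dim_{\Fp}M/pM\leq def$.

Let $Y=\log(d_F\,\Nm\cT)$ for the final set $\cT$, and put $A=(|\cS|+[F:\Q])\log p$. By the bounds in Corollary \ref{twoprimes} and Lemma \ref{kill}, each prime added at stage $i$ satisfies
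\[
\log\Nm q\leq C_1An_i+C_2(i+1)+C_0\log Y .
\]
The $n_i$ grow geometrically, so summing gives
\[
Y\leq C_1Abt+C_2\log^2(2t)+C_2\log(2t)\log Y .
\]
The last term is at most $Y/2+C_2\log^2(2t)$, and $C_2\log^2(2t)$ is at most $t$ plus a constant. Hence $Y\leq C_1Abt+C_2$.
\end{proof}

\section{Examples: lower bounds}\label{examples}

\subsection{The coefficient field}

\begin{prop}\label{lowerdegree}
Let $k=\Fp$ and $d=\dim G^{\der}>0$, and fix $\br$ and $\cS$. There is a constant $C$ with the following property. If $\cO'$ has residue field $k'$, and if a lift $\rho\colon\Gamma_{F,\cS\cup\cQ}\to G(\cO')$ has image containing $\widehat{G^{\der}}(\cO')$, then $|\cQ|\geq[k':\Fp]/d-C$.
\end{prop}

\begin{proof}
Let $K$ be the field cut out by $\br^{\mathrm{ad}}$. Modulo the square of the uniformizer, $\rho$ gives a $\Gamma_F$-equivariant surjection $\Gamma_K\to\fg_1\otimes k'$. The inertia groups above one $q\in\cQ$ generate a cyclic $\Fp[\Gamma_F]$-submodule. This has dimension at most $d^2$, since the action factors through $\End_{\Fp}(\fg_1)$. The quotient by all these submodules is the Galois group of an elementary abelian $p$-extension of $K$ unramified outside $\cS$, so its dimension is bounded.
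\end{proof}

\subsection{The level}

Let $F=\Q$, $G=\mathrm{GL}_2$ and $p>691$. Let $\br$ be the mod $p$ representation attached to the cusp form of weight $12$ and level one. Its image contains $\mathrm{SL}_2(\Fp)$ \cite{SD}, so it satisfies the condition on $\zeta_p$. Let $\cS=\{p,l_1,\dots,l_j\}$ with $j\geq1$. At $p$ take the lift given by this cusp form, on the Fontaine--Laffaille component. At $l_i$ take an unramified lift, on the unramified component, and let $a_i$ be its Frobenius trace. The tuple $(a_i)$ can be any element of a certain coset of $(p\Z_p)^j$. Here $E'=\Q_p$ and $b=1$, so under GRH Theorem \ref{B} gives $\Nm\cQ\leq C_2\,p^{C_0jt}$.

\begin{prop}\label{lowersize}
For almost all $(a_i)$, in the sense of Haar measure, the following holds for all large $t$. Every lift $\Gamma_{\Q,\cS\cup\cQ}\to\mathrm{GL}_2(\overline\Z_p)$ that satisfies condition (2) of Theorem \ref{A} has $\Nm\cQ>p^{jt/4}$.
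\end{prop}

\begin{proof}
Such a lift is crystalline at $p$ with weights in the Fontaine--Laffaille range. Its reduction is modular, and is absolutely irreducible over $\Q(\zeta_p)$. By \cite[Theorem 0.3]{DFG} it comes from a newform, of weight $12$ and trivial character. It is unramified at the $l_i$ and tame at $\cQ$, so the level divides $(\Nm\cQ)^2$. The number of such newforms with $\Nm\cQ\leq Y$ is at most
\[
\sum_{n\leq Y}\dim S_{12}(\Gamma_0(n^2))=O(Y^3).
\]
Each newform serves at most one class of tuples modulo $p^t$. So the tuples that admit a lift with $\Nm\cQ\leq p^{jt/4}$ form a set of measure $O(p^{-jt/4})$. This is summable in $t$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\appendix

\section{Some group theory}\label{groups}

We keep the notation of \S\ref{prelim}.

\begin{lemma}\label{algebra}$ $
\begin{enumerate}
\item For a type containing all simple factors and $n\geq1$, the closed normal subgroup of $\Pi$ generated by $u(\vpi^n)$ contains $G^{(n+d)}$.
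\item For every block $\fh$, the $\Z_p$-span of $\Ad(\Pi)$ in $\End_\cO(\fg)$ contains $\vpi^{d^2}\End_\cO(\fh)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X=\sum X_\alpha$, and define subspaces of $\fg_1$ by $A_1=[\fg_1,X]$ and $A_{j+1}=[\fg_1,A_j]$. Taking commutators with $G^{(1)}$ shows that the graded piece of the subgroup in degree $n+j$ contains $A_j$. Since $X\in A_1$, the $A_j$ increase. From $j=d$ on they are equal to an ideal containing $X$, which must be $\fg_1$.

(2) The simple factors of $\fg_1$ are pairwise nonisomorphic, nontrivial, absolutely irreducible $\fg_1$-modules. By Burnside's theorem, the products $\ad Y_1\cdots\ad Y_i$ with $1\leq i\leq d^2$ additively span the product of their endomorphism algebras. For any $j\geq i$, the element $\vpi^j\ad Y_1\cdots\ad Y_i$ is the leading term of a product $(\Ad g_1-1)\cdots(\Ad g_i-1)$ with all $g_l\in G^{(1)}$. The span is closed, so it contains $\vpi^{d^2}$ times the endomorphism ring of each simple factor of $\fg$. Now compose with elements of $\Pi$, which permute the factors of $\fh$ transitively.
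\end{proof}

The next lemma is an explicit version of the consequence of Lazard's work \cite{Laz} that is used in \cite[Appendix B]{FKP}. We need a bound that is uniform in $p$.

\begin{lemma}\label{lazard}
Let $\rho_N\colon\Gamma_F\to\Pi/G^{(N)}$ be a surjective lift of $\br$, let $L=F(\rho_N,\mu_{p^\infty})$, and let $r\leq N$. Then $H^1(\Gal(L/F),\fg_r)$ is killed by $p^{6e+C_G}$.
\end{lemma}

\begin{proof}
Let $U=G^{(2e)}=\exp(p^2\fg)$. Since $U$ lies in the closed commutator subgroup of $\Pi$, its image modulo $G^{(N)}$ is identified with a subgroup of $\Gal(L/F(\mu_{p^\infty}))$ that is normal in $\Gal(L/F)$. The invariants $\fg_r^U$ are killed by $p^2$, because $\fg_1$ has trivial center. By inflation--restriction it suffices to treat $H^1(U,\fg_r)$.

Let $B$ be the Killing form of $\fg$ viewed as a Lie algebra over $\Z_p$. The different of $E/\Q_p$ divides $p^e$. So the cokernel of $B\colon\fg\to\Hom_{\Z_p}(\fg,\Z_p)$ is killed by $p^l$, with $l=e+C_G$. Put $j=2l+1$ and $a=3j+2$.

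Let $\phi\colon U\to\fg/p^a$ be a cocycle. Put $\varepsilon(T)=(\exp T-1)/T$ and
\[
\delta(Y)=\varepsilon(p^2\ad Y)^{-1}\phi(\exp p^2Y).
\]
Summing a geometric series gives, for $i\geq0$,
\[
\phi(\exp p^{i+2}Y)=p^i\varepsilon(p^{i+2}\ad Y)\delta(Y)\equiv p^i\delta(Y)\pmod{p^{2i+2}}.
\]
Let $g=\exp(p^{j+2}Y)$ and $g'=\exp(p^{j+2}Y')$. We have $gg'\equiv\exp(p^{j+2}(Y+Y'))$ modulo $p^{2j+4}$, so the cocycle relation shows that $\delta$ is additive modulo $p^j$. The commutator $w=gg'g^{-1}g'^{-1}$ is congruent to $\exp(p^{2j+4}[Y,Y'])$ modulo $p^{3j+6}$, and
\[
\phi(w)=(g-1)\phi(g')-(g'-1)\phi(g)\quad\text{in }\fg/p^a.
\]
Dividing by $p^{2j+2}$ shows that $\delta$ is a derivation of the Lie ring $\fg/p^j$.

Choose $A\in\fg$ with $B(A,Y)\equiv p^l\tr(\delta\ad Y)\pmod{p^j}$ for all $Y$. The derivation $\delta'=p^l\delta-\ad A$ then satisfies
\[
B(\delta'Y,Y')=\tr([\delta',\ad Y]\ad Y')=\tr(\delta'\ad[Y,Y'])\equiv0\pmod{p^j}.
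\]
So $\delta'\equiv0\pmod{p^{l+1}}$. It follows that $A=p^lA'$ with $A'\in\fg$, and $\delta\equiv\ad A'\pmod p$. Thus $\phi$ is congruent modulo $p$ to the $\fg$-valued cocycle $\phi_{A'}\colon g\mapsto p^{-2}(1-g)A'$.

Now take any cocycle with values in $\fg_r$. If $r\geq ae$, we can subtract a cocycle $\phi_{A'}$ and divide by $p$, obtaining a cocycle with values in $\fg_{r-e}$. Repeating this writes the given cocycle as the sum of some $\phi_{A''}$ and a cocycle killed by $p^a$. As $p^2\phi_{A''}$ is a coboundary, $p^a$ kills $H^1(U,\fg_r)$.
\end{proof}

\end{document}
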